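\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Dk}{{\mathcal D}}
\newcommand{\Ek}{{\mathcal E}}
\newcommand{\Fk}{{\mathcal F}}
\newcommand{\Hk}{{\mathcal H}}
\newcommand{\Lk}{{\mathcal L}}
\newcommand{\Ok}{{\mathcal O}}
\newcommand{\Dsc}{{\mathscr D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\pb}{\boldsymbol{p}}
\newcommand{\thb}{\boldsymbol{\theta}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Diag}{\operatorname{Diag}}

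\begin{document}

\title[A short proof of Fourier decay]
{A short proof of Fourier decay for homogeneous self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Solomyak's theorem that non-degenerate homogeneous
self-affine measures in $\R^d$ have power Fourier decay for almost every
diagonal linear part. The proof applies to every linear part, diagonalizable or
not, whose eigenvalues avoid a fixed subset of $\C$ of Hausdorff dimension zero.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the rate at which the Fourier transform
$$
\muhat(\xi)=\int_{\R^d}e^{-2\pi i\langle \xi,x\rangle}\,d\mu(x)
$$
of a self-affine measure $\mu$ tends to zero at infinity.

\begin{defi}
A finite positive measure $\mu$ on $\R^d$ belongs to the class $\Dsc_d(\alpha)$
if $|\muhat(\xi)|=O_\mu(|\xi|^{-\alpha})$ as $|\xi|\to\infty$. If this holds for
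some $\alpha>0$, we write $\mu\in\Dsc_d$ and speak of {\em power Fourier decay}.
\end{defi}

Let $A\in GL(d,\R)$ be {\em contracting}, that is, of spectral radius less than
one. Given digits $\Dk=\{a_1,\ldots,a_m\}\subset\R^d$ and a probability vector
$\pb=(p_1,\ldots,p_m)$, the {\em homogeneous self-affine measure}
$\mu=\mu(A,\Dk,\pb)$ is the invariant measure of the iterated function system
(IFS) $\{Ax+a_j\}_{j=1}^m$ with weights $\pb$. Equivalently, it is the
distribution of $\sum_{n\ge0}A^nX_n$, where the $X_n$ are independent and equal
to $a_j$ with probability $p_j$. By independence,
\begin{equation}\label{eq-prod}
\muhat(\xi)=\prod_{n=0}^\infty\Bigl(\sum_{j=1}^m p_j\,
e^{-2\pi i\langle\xi,A^na_j\rangle}\Bigr).
\end{equation}
The notation $\pb>0$ means that every weight is positive. No decay is possible
unless the IFS is {\em affinely irreducible}, meaning that its attractor lies in
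no affine hyperplane. Each point of the attractor has the form
$(I-A)^{-1}a_1+\sum_nA^n(a_{j_n}-a_1)$, so affine irreducibility implies
\begin{equation}\label{eq-span}
\operatorname{span}\{A^n(a_j-a_1):\ n\ge0,\ j\le m\}=\R^d .
\end{equation}

\subsection{Background}
The model case is the Bernoulli convolution, where $d=1$, $A=\lam\in(0,1)$, and
there are two equally likely digits. Erd\H{o}s showed that its Fourier transform
does not tend to zero if $1/\lam\neq2$ is a Pisot number \cite{Erd1}, but that it
has power decay for almost every $\lam$ \cite{Erd2}. Kahane \cite{Kahane} observed
that the exceptional set has Hausdorff dimension zero. Their method, now called
the Erd\H{o}s--Kahane argument, is presented in \cite{PSS00}. It rests on a fact
going back to Pisot \cite{Pisot}: if $K_n$ is the integer nearest to
$\eta\lam^{-n}$, then $K_{n+2}$ can be predicted from $K_{n+1}^2/K_n$. Shmerkin
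and Solomyak \cite{ShSol} adapted the method to complex $\lam$.

For self-affine measures, Li and Sahlsten \cite{LS} obtained power decay under
hypotheses on the linear parts which exclude homogeneous systems. Solomyak
\cite{Sol22} proved it in the homogeneous case for almost every real diagonal
matrix $A$; see Corollary~\ref{cor-diag} below. His proof fixes all the
eigenvalues but one, eliminates the fixed ones by difference operators, and
constructs a rational function predicting $K_{n+d+1}$ from $K_n,\ldots,K_{n+d}$.
It then estimates the error of this prediction, counts the possible integer
sequences, and applies Fubini's theorem. In \cite{Sol25} he used the same scheme
for typical similitudes $A$, assuming either that the digits span $\R^d$ or that
$d$ is even. Recently Feng and Yi \cite{FY} characterized the homogeneous
self-affine measures whose Fourier transform does not tend to zero; their paper
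contains further references. We know of no proof of the theorem of \cite{Sol22}
other than the original one.

\subsection{Statement of results}
Our proof makes no use of diagonal form, so we state the results for general
matrices. The dimension $d\ge1$ is fixed throughout. We write $\Lk^d$ for
Lebesgue measure and $\Hk^s$ for $s$-dimensional Hausdorff measure.

\begin{theorem}\label{th-1}
There is a Borel set $F\subset\C$ of Hausdorff dimension zero with the following
property. If $A\in GL(d,\R)$ is contracting and $\Spec(A^{-1})\cap F=\emptyset$,
then $\mu(A,\Dk,\pb)\in\Dsc_d$ whenever the IFS is affinely irreducible and
$\pb>0$.
\end{theorem}

We deduce this from a version with a uniform exponent.

\begin{theorem}\label{th-2}
Given $1<b_1<b_2<\infty$ and $s,\eps>0$, there are $\alpha>0$ and a Borel set
$\Fk\subset\C$, with $\Hk^s(\Fk)=0$, for which the following holds. If
$A\in GL(d,\R)$ and
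$$
\Spec(A^{-1})\subset\{z\in\C:\ b_1\le|z|\le b_2\}\setminus\Fk,
$$
then $\mu(A,\Dk,\pb)\in\Dsc_d(\alpha)$ whenever the IFS is affinely irreducible
and $\min_jp_j\ge\eps$.
\end{theorem}

\begin{proof}[Derivation of Theorem~\ref{th-1} from Theorem~\ref{th-2}]
For $n\ge2$ apply Theorem~\ref{th-2} with $b_1=1+1/n$, $b_2=n$, $s=\eps=1/n$, and
call the resulting set $\Fk^{(n)}$. Since $\bigcup_{n\ge n_0}\Fk^{(n)}$ has
dimension at most $1/n_0$, the set $F=\limsup_n\Fk^{(n)}$ has dimension zero. If
the finite set $\Spec(A^{-1})$ avoids $F$, then it avoids $\Fk^{(n)}$ for all
large $n$. The bounds on the eigenvalues and on $\pb$ also hold for all large $n$.
\end{proof}

The two theorems of \cite{Sol22} follow at once. For $\thb\in\R^d$ with
$\min_k|\theta_k|>1$, let $\mu(\thb,\Dk,\pb)$ be the measure corresponding to
$A=\Diag[\theta_1^{-1},\ldots,\theta_d^{-1}]$.

\begin{corollary}[{Solomyak \cite[Theorems 1.2 and 1.3]{Sol22}}]\label{cor-diag}
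{\bf (i)} There is an $\Lk^d$-null set $E\subset\R^d$ such that
$\mu(\thb,\Dk,\pb)\in\Dsc_d$ whenever $\thb\notin E$, $\min_k|\theta_k|>1$, the IFS
is affinely irreducible, and $\pb>0$.

{\bf (ii)} Given $1<b_1<b_2<\infty$ and $\eps>0$, there are $\alpha>0$ and an
$\Lk^d$-null set $\Ek\subset\R^d$ such that $\mu(\thb,\Dk,\pb)\in\Dsc_d(\alpha)$
whenever $\thb\notin\Ek$, $b_1\le|\theta_k|\le b_2$ for all $k$, the IFS is
affinely irreducible, and $\min_jp_j\ge\eps$.
\end{corollary}

\begin{proof}
Take $s=1$ in Theorem~\ref{th-2}. Both $F\cap\R$ and $\Fk\cap\R$ are $\Lk^1$-null.
Let $E$ (respectively, $\Ek$) be the set of $\thb\in\R^d$ having a coordinate in
$F$ (respectively, $\Fk$).
\end{proof}

\begin{remark}
{\bf (a)} In \cite{Sol22}, part (ii) has the additional hypothesis
$|\theta_k-\theta_l|\ge c_1$ for $k\ne l$, and $\alpha$ depends on $c_1$. Also, our
set $E$ is a union of $d$ copies of $(F\cap\R)\times\R^{d-1}$, so its Hausdorff
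dimension is at most $d-1$. By \cite[Remark 1.5(a)]{Sol22}, this cannot be
improved.

{\bf (b)} Theorem~\ref{th-1} covers complex eigenvalues and Jordan blocks, which
were left open in \cite[Remark 1.5(b)]{Sol22}. It also applies to $A=\lam\Ok$ for
{\em every} orthogonal matrix $\Ok$, as soon as $\lam\in(0,1)$ and $1/\lam$ is
outside the zero-dimensional set $\{|z|:z\in F\}$. Thus the almost-everywhere
statement of \cite[Theorem 1.3]{Sol25} holds in odd dimensions too.

{\bf (c)} From Erd\H{o}s and Kahane we keep the general plan: slow decay forces a
sequence to stay near $\Z$ most of the time, and there are few ways to do so. The
difference is that we never predict, or count, the nearest integers. Instead we
compare two linear recurrence sequences, with unrelated characteristic roots,
which have the same itinerary modulo one (Lemma~\ref{lem-key}). Their difference
again satisfies a linear recurrence, and this forces it to be bounded. If the
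sequences themselves are large, the two recurrences must then nearly share a root.

The tools in this comparison are classical. Its first step is the usual
expansiveness argument from dynamics, and its second step is the B\'ezout identity
for the resultant. Eliminating eigenvalues by polynomials in the shift is already
a feature of \cite{Sol22}. Estimates by the length of a polynomial are standard in
the study of recurrence sequences modulo one; see Dubickas \cite{Dub} and Chen, Ye,
and Zheng \cite{CYZ}.
\end{remark}

\section{Proofs}

Let $\|t\|$ be the distance from $t\in\R$ to $\Z$. We begin with a standard bound
for the factors in \eqref{eq-prod}, similar to \cite[Lemma 2.1]{Sol22}.

\begin{lemma}\label{lem-elem}
If $\pb$ is a probability vector with all entries at least $\eps>0$, then for all
real $t_1,\ldots,t_m$ and all $j\le m$,
$$
\Bigl|\sum_{k=1}^mp_ke^{-2\pi it_k}\Bigr|\le\exp\bigl(-8\eps^2\|t_j-t_1\|^2\bigr).
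$$
\end{lemma}

\begin{proof}
Since $|\sin\pi t|\ge2\|t\|$, the square of the left-hand side is
$$
1-4\sum_{k<l}p_kp_l\sin^2\pi(t_k-t_l)\le1-16\eps^2\|t_j-t_1\|^2 .
$$
Now use $1-t\le e^{-t}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-2}}
Fix an integer $M\ge(1+b_2)^{2d}$, and put $b=b_1^{1/4}$ and $C=2b_2(1+b_2)$. For a
sequence $x=(x_n)_{n\ge0}$ write $|x|_\infty=\sup_n|x_n|$, and let $S$ be the shift,
$(Sx)_n=x_{n+1}$. We call a pair $(x,\thb)$ {\em admissible} if $x$ is a real
sequence tending to zero, $\thb\in\C^d$ satisfies $\max_k|\theta_k|\le b_2$, and
$$
P_{\thb}(S)x=0,\qquad\text{where}\quad P_{\thb}(t)=\prod_{k=1}^d(1-\theta_kt).
$$

Cut the circle $\R/\Z$ into $M$ equal half-open arcs, one of them centered at $0$.
The {\em code} $w(x)$ of a real sequence $x$ records the arcs that it visits:
$$
w_n(x)=\lfloor Mx_n+\tfrac12\rfloor\bmod M,\qquad n\ge0 .
$$
Thus
\begin{equation}\label{eq-code}
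\|x_n\|<\tfrac1{2M}\ \Longrightarrow\ w_n(x)=0,\qquad\quad
w_n(x)=w_n(y)\ \Longrightarrow\ \|x_n-y_n\|<\tfrac1M .
\end{equation}

For each code $w$ arising from an admissible pair, choose once and for all one
admissible pair $(y^w,\thb^w)$ with $w(y^w)=w$. Given $\delta\in(0,1)$, let $W_N$ be
the set of those such codes which vanish for all $n\ge N$ and have at most
$\delta N$ non-zero terms. Our exceptional set is
$$
\Fk=\limsup_{N\to\infty}F_N,\qquad\text{where}\quad
F_N=\bigcup_{w\in W_N}\ \bigcup_{l=1}^d\,
\bigl\{z\in\C:\ |z-\theta^w_l|\le Cb^{-N/d^2}\bigr\}.
$$
The two assertions of Theorem~\ref{th-2} are proved separately.

\begin{prop}\label{prop-size}
If $\delta=\delta(d,b_1,b_2,s)$ is small enough, then $\Hk^s(\Fk)=0$.
\end{prop}

\begin{prop}\label{prop-decay}
If $A$, $\Dk$, $\pb$ satisfy the hypotheses of Theorem~\ref{th-2} with this set
$\Fk$, then $\mu(A,\Dk,\pb)\in\Dsc_d(\alpha)$ for $\alpha=\eps^2\delta/(M^2\log b)$.
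\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop-size}]
Give a word in $(\Z/M\Z)^N$ with $k$ non-zero letters the weight $\delta^k$. The
total weight is $(1+(M-1)\delta)^N$, and each element of $W_N$ has weight at least
$\delta^{\delta N}$. Hence $|W_N|\le\kappa^N$, where
$\kappa=\delta^{-\delta}(1+M\delta)$. Since $\kappa\to1$ as $\delta\to0$, we may
choose $\delta$ so that $\kappa<b^{s/d^2}$. For every $N_0$, the discs making up the
sets $F_N$, $N\ge N_0$, cover $\Fk$. The sum of the $s$-th powers of their diameters
is at most
$$
d\,(2C)^s\sum_{N\ge N_0}\bigl(\kappa\,b^{-s/d^2}\bigr)^N,
$$
which tends to zero as $N_0\to\infty$.
\end{proof}

The second proposition depends on the following lemma, which we prove last.

\begin{lemma}\label{lem-key}
If $(x,\thb)$ and $(y,\thb')$ are admissible and $w(x)=w(y)$, then
$$
|x|_\infty\prod_{k,l=1}^d|\theta_k-\theta'_l|\le C^{d^2}.
$$
\end{lemma}

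\begin{proof}[Proof of Proposition~\ref{prop-decay}]
Let $\theta_1,\ldots,\theta_d$ be the eigenvalues of $A^{-1}$, with multiplicity.
Take $\xi\in\R^d$ with $|\xi|$ large, and define the integer $N$ by
$b^{2N}\le|\xi|<b^{2N+2}$. The meaning of ``large'' and the constants $c,c'>0$ below
may depend on $A$ and $\Dk$, but not on $\xi$. Since no $\theta_k$ lies in $\Fk$, we
may assume that no $\theta_k$ lies in $F_N$.

By \eqref{eq-span}, the function
$\xi\mapsto\max_j\sup_n|\langle\xi,A^n(a_j-a_1)\rangle|$ is a norm on $\R^d$. We can
therefore choose $j=j(\xi)$ so that the sequence
$$
x_n=\langle\xi,A^n(a_j-a_1)\rangle,\qquad n\ge0,
$$
satisfies $|x|_\infty\ge c|\xi|$. The spectral radius of $A$ is at most $b^{-4}$, so
we also have $|x_n|\le c'b^{-3n}|\xi|$ for all $n$. As $N$ is large, these bounds give
\begin{equation}\label{eq-size}
|x|_\infty\ge b^N\qquad\text{and}\qquad|x_n|<\tfrac1{2M}\ \ \text{for all }n\ge N .
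\end{equation}
By the Cayley--Hamilton theorem, $P_{\thb}(A)=A^d\prod_k(A^{-1}-\theta_kI)=0$. Hence
$P_{\thb}(S)x=0$, and $(x,\thb)$ is admissible.

We claim that $w=w(x)$ has more than $\delta N$ non-zero terms. Otherwise $w\in W_N$,
by \eqref{eq-size} and \eqref{eq-code}. Lemma~\ref{lem-key}, applied to $(x,\thb)$ and
$(y^w,\thb^w)$, then yields $\prod_{k,l}|\theta_k-\theta^w_l|\le C^{d^2}b^{-N}$. One
of the $d^2$ factors is at most $Cb^{-N/d^2}$, so some $\theta_k$ lies in $F_N$, a
contradiction.

By \eqref{eq-code}, it follows that $\|x_n\|\ge\frac1{2M}$ for more than $\delta N$
values of $n$. Estimate the corresponding factors of \eqref{eq-prod} by
Lemma~\ref{lem-elem}, and the others by $1$, to obtain
\[
|\muhat(\xi)|\le\exp\bigl(-2\eps^2\delta N/M^2\bigr)=b^{-2\alpha N}
\le b^{2\alpha}|\xi|^{-\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-key}]
The {\em length} $L(T)$ of a polynomial $T$ is the sum of the moduli of its
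coefficients. It is submultiplicative, and $|T(S)v|_\infty\le L(T)|v|_\infty$ for
every bounded sequence $v$. Put $P=P_{\thb}$, $Q=P_{\thb'}$, and $u=x-y$.

We first show that $|u_n|<1/M$ for all $n$. The polynomial $PQ$ has constant term $1$
and length at most $(1+b_2)^{2d}\le M$, and $(PQ)(S)u=0$. Therefore
$$
|u_n|\le(M-1)\sup_{i>n}|u_i|,\qquad n\ge0 .
$$
Suppose that $|u_n|\ge1/M$ for some $n$. Since $u$ tends to zero, there is a last such
$n$, and for it $1/M\le|u_n|\le1-1/M$. Then $\|u_n\|\ge1/M$, contrary to
\eqref{eq-code}.

Next, consider the polynomial identity
$$
\prod_{k,l=1}^d(\theta'_l-\theta_k)
=\prod_{k,l=1}^d\bigl[\theta'_l(1-\theta_kt)-\theta_k(1-\theta'_lt)\bigr].
$$
Expand the right-hand side by choosing one of the two summands in each bracket. This
gives $2^{d^2}$ polynomials $T$, each of length at most $(b_2(1+b_2))^{d^2}$. If for
every $k$ the first summand is chosen for some $l$, then $P$ divides $T$, so
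$T(S)x=0$. Otherwise, for some $k$ the second summand is chosen for every $l$. Then
$Q$ divides $T$, so $T(S)x=T(S)u$. In both cases $|T(S)x|_\infty\le L(T)$. Substituting
$t=S$ in the identity and applying it to $x$, we conclude that
\[
|x|_\infty\prod_{k,l=1}^d|\theta'_l-\theta_k|
\le2^{d^2}\bigl(b_2(1+b_2)\bigr)^{d^2}=C^{d^2}.\qedhere
\]
\end{proof}

This proves Theorem~\ref{th-2}, and with it Theorem~\ref{th-1} and
Corollary~\ref{cor-diag}.

\end{document}
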